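# Mutations of morphisms and semi-stability

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. A simple example
3. Spaces of morphisms and Grassmannians
4. Comparison of (semi-)stabilities
5. Optimality of the bounds
6. Morphisms of type $(2,1)$
7. Applications

## 1. Introduction

### 1.1 Moduli spaces of morphisms

Consider coherent sheaves $\mathcal E_1,\dots,\mathcal E_r,\mathcal F_1,\dots,\mathcal F_s$ on a complex projective variety. We assume that each has only scalar endomorphisms, and that no term of this list maps non-trivially to an earlier one. Given vector spaces $M_i$, $N_l$ of dimensions $m_i$, $n_l$, put
$$\mathcal E=\bigoplus_i\mathcal E_i\otimes M_i,\quad \mathcal F=\bigoplus_l\mathcal F_l\otimes N_l,\quad W=\operatorname{Hom}(\mathcal E,\mathcal F),\quad G=\operatorname{Aut}(\mathcal E)\times\operatorname{Aut}(\mathcal F).$$
Thus $W$ is a space of *morphisms of type* $(r,s)$. Only the spaces
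$$H_{li}=\operatorname{Hom}(\mathcal E_i,\mathcal F_l),\quad A_{ji}=\operatorname{Hom}(\mathcal E_i,\mathcal E_j),\quad B_{ml}=\operatorname{Hom}(\mathcal F_l,\mathcal F_m)$$
and their compositions will matter, so these may also be given abstractly, as in [4, §3].

A *polarization* is a sequence $\sigma=(\lambda_1,\dots,\lambda_r;\mu_1,\dots,\mu_s)$ of positive rational numbers, up to a common factor, with $\sum\lambda_im_i=\sum\mu_ln_l$. We extend $\lambda$ and $\mu$ additively to summands, where "summand" always means direct summand. Following Drézet and Trautmann [6], $w\in W$ is *semi-stable* if
$$\lambda(\mathcal E')\le\mu(\mathcal F')$$
for all summands $\mathcal E'\subset\mathcal E$, $\mathcal F'\subset\mathcal F$ with $w(\mathcal E')\subset\mathcal F'$. It is *stable* if equality occurs only for $(0,0)$ and $(\mathcal E,\mathcal F)$. For certain $\sigma$, a projective good quotient of the set $W^{ss}$ of semi-stable points is constructed in [6].

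### 1.2 Mutations of morphisms

Fix $p$ with $0\le p<r$ and put $\Gamma=\mathcal F_1$. We make three assumptions, all of which are among those of [4].

- (H1) The compositions $B_{l1}\otimes H_{1i}\to H_{li}$ are surjective.
- (H2) The maps $A_{ji}\to H_{1j}^*\otimes H_{1i}$ are injective for $i\le p<j$.
- (H3) The integers $n_1$ and $n'=\sum_{j>p}m_j\dim H_{1j}-n_1$ are positive.

Drézet [4] attaches to $W$ a space $W'$ of morphisms
$$\Big(\bigoplus_{i\le p}\mathcal E_i\otimes M_i\Big)\oplus(\Gamma\otimes N')\longrightarrow\Big(\bigoplus_{j>p}\mathcal G_j\otimes M_j\Big)\oplus\Big(\bigoplus_{l\ge2}\mathcal F_l\otimes N_l\Big),$$
with its group $G'$. Here $\dim N'=n'$, and $\mathcal G_j$ stands for the cokernel of $\mathcal E_j\to\Gamma\otimes H_{1j}^*$. The formal definition is recalled in §3.1. In the associated polarization $\sigma'$, the sheaf $\mathcal G_j$ has weight $\mu_1\dim H_{1j}-\lambda_j$, assumed positive, and the other sheaves keep their weights.

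Let $W^0\subset W$ be the open set where $\bigoplus_{j>p}H_{1j}^*\otimes M_j\to N_1$ is surjective. Let $W'^0\subset W'$ be the open set where $N'\to\bigoplus_{j>p}H_{1j}^*\otimes M_j$ is injective. The *mutation* $w\mapsto z(w)$ is a bijection $W^0/G\simeq W'^0/G'$. We say that it *respects* $\sigma$ if $W^{ss}\subset W^0$, $W'^{ss}\subset W'^0$, and these two sets correspond. This is the property that allows quotients to be carried from one space to the other.

Theorem 7.5 of [4] compares the two quotients under conditions that include
$$\sum_{i\le p}\lambda_im_i\le\mu_1,\qquad \sum_{l\ge2}\mu_ln_l\le\mu_1. \tag{1}$$
For fixed weights, these fail as soon as the multiplicities grow, unless $p=0$ and $s=1$. The revised version [5] returns to this comparison in its Proposition 5.2 and Theorems 5.6 to 5.8; the statements quoted here are those of [4]. Later work on non-reductive quotients, such as [7] and [10], concerns their existence rather than the effect of mutations.

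Our purpose is to replace (1) by optimal bounds. A morphism $T\to\Gamma$ is *minimal* if it vanishes on no non-zero summand of $T$. A morphism $\Gamma\to T$ is *minimal* if it factors through no proper summand of $T$ (cf. [1]). Allowing $T=0$, put
$$\kappa_L=\max\Big\{\lambda(T): T\text{ a summand of }\bigoplus_{i\le p}\mathcal E_i\otimes M_i\text{ with a minimal }T\to\Gamma\Big\},$$
$$\kappa_R=\max\Big\{\mu(T): T\text{ a summand of }\bigoplus_{l\ge2}\mathcal F_l\otimes N_l\text{ with a minimal }\Gamma\to T\Big\}.$$
The components of a minimal morphism on the copies of a given sheaf are linearly independent. Hence
$$\kappa_L\le\sum_{i\le p}\lambda_i\min(m_i,\dim H_{1i}),\qquad \kappa_R\le\sum_{l\ge2}\mu_l\min(n_l,\dim B_{l1}), \tag{2}$$
with equality when $p\le1$ and when $s\le2$ respectively. In particular $\kappa_L$ and $\kappa_R$ are bounded independently of the multiplicities. We prove three results.

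**A.** *For every type $(r,s)$ and every $p$, the mutation respects $\sigma$ if*
$$\kappa_L<\mu_1\quad\text{and}\quad\kappa_R<\mu_1. \tag{3}$$
*It then identifies the stable points and the quotients* (Theorem 4.3).

**B.** *For every type and every $p$, condition (3) is also necessary when the weights satisfy explicit quadratic inequalities.* According to the inequalities assumed, this holds for all multiplicities or on an open cone of multiplicities (Theorem 5.2).

**C.** *In type $(2,1)$, suppose that $\sigma$ lies in the range of the existence theorem [4, Théorème 7.6] and that $W^{ss}$ is dense. Then the mutation respects $\sigma$ as soon as it is defined on $W^{ss}$* (Theorem 6.2).

The inequalities in (3) must be strict: the equality cases allowed in (1) can fail (§2). We do not obtain a numerical criterion valid for all polarizations and all multiplicities at once. The examples of §7 show that neither B nor C holds without hypotheses.

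### 1.3 Plan of the following chapters

Chapter 2 shows on an example how a mutation can destroy semi-stability.

In chapter 3 both $W$ and $W'$ are described by open subsets of one Grassmannian. For $r=s=1$ this is the classical description of the reflection of Kronecker modules [2], [3].

In chapter 4 we prove A. The proof of [4, Proposition 7.1] discards all the $\mathcal E_i$, $i\le p$, from a destabilizing pair. We modify the pair by one minimal summand at a time.

In chapter 5 we prove B, by a dimension count in the manner of Schofield [11].

In chapter 6 we prove C, by elementary modifications like those of Langton [9].

Chapter 7 contains applications and the two limiting examples.

## 2. A simple example

On $\mathbb P_2$, let $V=H^0(\mathcal O(1))$ and $Q=T_{\mathbb P_2}(-1)$. Consider the morphisms
$$w=(l,q):\mathcal O(-1)\to\mathcal O\oplus\mathcal O(1),$$
with $p=0$. Whatever the polarization, $w$ is semi-stable if and only if $l\ne0$ and $l$ does not divide $q$.

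The mutated morphisms are $\mathcal O^2\to Q\oplus\mathcal O(1)$, with weights $(\mu_1;\,2\mu_1-\mu_2,\,\mu_2)$. If $y\in V\otimes V=\operatorname{Hom}(V^*,V)$ lifts $q$, then $z(w)$ is given by
$$l^\perp\to V^*\oplus V,\qquad x\mapsto(x,-y(x)).$$
Here $\kappa_L=0$ and $\kappa_R=\mu_2$, so (3) reads $\mu_2<\mu_1$.

Suppose that $\mu_1<\mu_2<2\mu_1$. Write $q=ll'+l_1l_2$ and take $y(x)=x(l)l'+x(l_1)l_2$. A non-zero $x$ vanishing on $l$ and $l_1$ gives a summand $\mathcal O$ that is mapped into $Q$. So *every* semi-stable morphism has an unstable mutation.

Suppose that $\mu_1=\mu_2$, which (1) allows. The three weights of $\sigma'$ are then equal. The direct sum of non-zero morphisms $\mathcal O\to Q$ and $\mathcal O\to\mathcal O(1)$ is semi-stable, and it does not lie in $W'^0$.

## 3. Spaces of morphisms and Grassmannians

In chapters 3 to 6 we normalize $\sigma$ by $\mu_1=1$.

### 3.1 An auxiliary category

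For $2\le l\le s$ put $l^*=r+l-1$. We define an additive category with indecomposable objects $X_1,\dots,X_{r+s-1}$, and a linear functor $U$ to vector spaces. For $i,j\le r$ and $l,m\ge2$, put
$$U(X_i)=H_{1i}^*,\qquad U(X_{l^*})=B_{l1},$$
$$\operatorname{Hom}(X_i,X_j)=A_{ji},\qquad \operatorname{Hom}(X_{l^*},X_{m^*})=B_{ml},$$
$$\operatorname{Hom}(X_i,X_{l^*})=\ker(B_{l1}\otimes H_{1i}\to H_{li})\subset\operatorname{Hom}(U(X_i),U(X_{l^*})).$$
There are no morphisms that lower the index. By associativity, the kernels above are stable under composition with the $A_{ji}$ and the $B_{ml}$, so this is a category. Put
$$M_{l^*}=N_l,\qquad m_{l^*}=n_l,\qquad h_i=\dim U(X_i),\qquad X=\bigoplus_i X_i\otimes M_i.$$
We write $U$ for $U(X)$, and $\hom$ for $\dim\operatorname{Hom}$.

By Gaussian elimination, every morphism is the direct sum of an isomorphism and a morphism whose components $X_i\to X_i$ all vanish. Every summand of $X$ is carried by $\operatorname{Aut}(X)$ to a *standard* one, $\bigoplus X_i\otimes M_i'$.

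For an object $Y$, let $Y_{>j}$ be the sum of its components of index $>j$. It is preserved by all morphisms. We denote a complement by $Y_{\le j}$, and put $U_{>j}=U(X_{>j})$, $U_{\le j}=U(X_{\le j})$.

In these terms the data of $W'$ [4, §7.2] are as follows. The $\mathcal E_i$, $i\le p$, are the $X_i$, and $\mathcal G_{p+1},\dots,\mathcal G_r,\mathcal F_2,\dots,\mathcal F_s$ are the $X_j$, $j>p$. Morphisms inside each of these two groups are unchanged. For $i\le p<j$, the morphisms from $X_i$ to $\Gamma$, from $\Gamma$ to $X_j$, and from $X_i$ to $X_j$ form respectively the spaces
$$U(X_i)^*,\qquad U(X_j),\qquad \operatorname{Hom}(U(X_i),U(X_j))/\operatorname{Hom}(X_i,X_j).$$

### 3.2 The Grassmannian

Let $\mathrm{Gr}$ be the Grassmannian of subspaces $K\subset U$ of dimension
$$k=\dim U_{\le r}-n_1=\dim U_{\le p}+n'.$$
Define weights $\lambda_i,\beta_i$ for all $X_i$ by requiring $\lambda_i+\beta_i=h_i$, where $\lambda_i$ is given by $\sigma$ for $i\le r$, and $\beta_{l^*}=\mu_l$. Extend them additively. Then $\beta(X)=k$ and $\lambda(X)=\dim U-k$. For a summand $Y\subset X$ put
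$$\theta_K(Y)=\beta(Y)-\dim(K\cap U(Y))=\dim\frac{K+U(Y)}{K}-\lambda(Y).$$

**Definition.** The subspace $K$ is *semi-stable* if $\theta_K(Y)\ge0$ for every summand $Y$. It is *stable* if the inequality is strict for $Y\ne0,X$. A summand $Y$ is

- *$R$-admissible* for $K$ if $(K+U(Y))\cap U_{>r}\subset U(Y)$;
- *$L$-admissible* for $K$ if $U(Y)=(K\cap U(Y))+U(Y_{>p})$.

We shall use the two $\operatorname{Aut}(X)$-invariant open sets
$$\mathrm{Gr}_R=\{K:K\cap U_{>r}=0\},\qquad \mathrm{Gr}_L=\{K:K+U_{>p}=U\}.$$

*Duality.* Pass to the opposite category, reverse the order of the indices, and replace $U$, $K$, $Y$ by $U^*$, $K^\perp$, $X/Y$. If $\lambda$ and $\beta$ are exchanged, $\theta_K(Y)$ is unchanged. This operation exchanges $L$ and $R$, $n_1$ and $n'$, and, by (H1) and (H2), the spaces $W$ and $W'$.

### 3.3 Description of the mutation

Let $W^\flat\subset W$ be the open set where the induced map $\phi:U_{\le r}\to N_1$ is surjective. Let $W'^\flat\subset W'$ be the open set where the induced map $\iota:N'\to U_{>p}$ is injective.

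**Proposition 3.1.** *There are isomorphisms of quotient stacks*
$$[W^\flat/G]\simeq[\mathrm{Gr}_R/\operatorname{Aut}(X)],\qquad [W'^\flat/G']\simeq[\mathrm{Gr}_L/\operatorname{Aut}(X)].$$
*Both $W^0$ and $W'^0$ correspond to $\mathrm{Gr}_L\cap\mathrm{Gr}_R$, and the resulting bijection of orbits is the mutation.*

*Proof.* Let $\widetilde W$ be the affine space of maps
$$\Phi=\begin{pmatrix}\phi&0\\ y&1\end{pmatrix}:U_{\le r}\oplus U_{>r}\to N_1\oplus U_{>r}.$$
By (H1), $W$ is the quotient of $\widetilde W$ by the translations of $y$ by $\mathfrak h=\operatorname{Hom}(X_{\le r},X_{>r})$.

Let $P$ be the group of automorphisms of $N_1\oplus U_{>r}$ that fix $U_{>r}$ pointwise. It acts on $\widetilde W$ by composition, and $g\in\operatorname{Aut}(X)$ acts by $\Phi\mapsto(1\oplus g|_{U_{>r}})\Phi g^{-1}$. This gives an action of $P\rtimes\operatorname{Aut}(X)$. The normal subgroup $1+\mathfrak h$ acts by the above translations, and the quotient group is
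$$\operatorname{Aut}(X_{\le r})\times\big(P\rtimes\operatorname{Aut}(X_{>r})\big)=G,$$
with its usual action on $W$. On the other hand, $\Phi\mapsto\ker\Phi$ makes the set of surjective $\Phi$ an equivariant principal $P$-bundle over $\mathrm{Gr}_R$. This gives the first isomorphism.

The second is dual. Explicitly, a point of $W'^\flat$ lifts to
$$\Psi=\begin{pmatrix}1&0\\ y'&\iota\end{pmatrix}:U_{\le p}\oplus N'\to U_{\le p}\oplus U_{>p},$$
and the associated subspace is $\operatorname{im}\Psi$.

Write $\phi=(\phi_1,\phi_2)$ and $y=(y_1,-u)$, separating the indices $\le p$ from those in $(p,r]$. Then $\ker\Phi\in\mathrm{Gr}_L$ if and only if $\phi_2$ is surjective. The assertion on $W'^0$ is dual. When $\phi_2$ is surjective, choose $\alpha$ with $\phi_2\alpha=\phi_1$. Then
$$\ker\Phi=\{(v,\ -\alpha v+v',\ -(y_1+u\alpha)v+uv'):v\in U_{\le p},\ v'\in\ker\phi_2\}.$$
The components of $z(w)$ in [4, §6.5] are the classes of $\alpha$ and $y_1+u\alpha$, the inclusion of $\ker\phi_2$, and $u|_{\ker\phi_2}$. So $\ker\Phi$ is the subspace attached to $z(w)$, up to the action of $-1\in\operatorname{Aut}(X_{\le p})$. $\square$

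**Proposition 3.2.** *1 - We have $W^{ss}\subset W^\flat$. Let $w\in W^\flat$ correspond to $K$. Then $w$ is semi-stable (resp. stable) if and only if $\theta_K(Y)\ge0$ (resp. $>0$) for all $R$-admissible $Y\ne0,X$.*

*2 - The same holds for $W'$, with $W'^\flat$ and the $L$-admissible summands.*

*Proof.* By duality it suffices to prove 1. If $\phi$ is not surjective, replacing $N_1$ by $\operatorname{im}\phi$ in $\mathcal F$ gives a destabilizing pair.

Up to the action of $G$, a pair $(\mathcal E',\mathcal F')$ is given by a standard summand $Y\subset X$ and a subspace $N_1'\subset N_1$. We have $w(\mathcal E')\subset\mathcal F'$ if and only if some lift $\Phi$ of $w$ satisfies
$$\Phi(U(Y))\subset N_1'\oplus U(Y_{>r}). \tag{4}$$
In this case $Y$ is $R$-admissible for $K=\ker\Phi$, because $\Phi$ is the identity on $U_{>r}$. Moreover
$$\mu(\mathcal F')-\lambda(\mathcal E')=\dim N_1'+\dim U(Y_{>r})-\lambda(Y)\ge\theta_K(Y),$$
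with equality exactly when (4) is an equality.

Conversely, let $Y$ be $R$-admissible. We may assume that it is standard. Then $\Phi(U(Y))\cap U_{>r}=U(Y_{>r})$, so after acting by $P$ we have equality in (4) for some $N_1'$.

Finally, a pair with $Y=0$ and $N_1'\ne0$ satisfies the strict inequality, and $Y=X$ forces $N_1'=N_1$. $\square$

## 4. Comparison of (semi-)stabilities

### 4.1 Reduction to admissible summands

**Proposition 4.1.** *1 - If $\kappa_R\le1$, a point of $W^\flat$ is semi-stable if and only if the corresponding $K$ is.*

*2 - If $\kappa_R<1$, the same holds for stability, and every semi-stable $K\in\mathrm{Gr}$ lies in $\mathrm{Gr}_R$.*

*3 - The same statements hold for $\kappa_L$, $W'^\flat$ and $\mathrm{Gr}_L$.*

*Proof.* Let $K\in\mathrm{Gr}$, and let $X=Y\oplus Z$ with $Y$ not $R$-admissible. Take a vector of $(K+U(Y))\cap U_{>r}$ outside $U(Y)$, and let $v$ be its component in $U(Z_{>r})$. Then $v\ne0$ and $v\in K+U(Y)$.

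Let $T$ be a smallest summand of $Z_{>r}$ with $v\in U(T)$. Then $v$ is a minimal morphism $\Gamma\to T$, so $\beta(T)\le\kappa_R$. Since $K$ contains a vector of $U(Y\oplus T)$ outside $U(Y)$, we get
$$\theta_K(Y\oplus T)\le\theta_K(Y)+\kappa_R-1.$$
We repeat this step until we reach an $R$-admissible summand $\overline Y$. The process stops, because the summand grows at each step.

If $\kappa_R\le1$, then $\theta_K(\overline Y)\le\theta_K(Y)$, and 1 follows from Proposition 3.2.

If $\kappa_R<1$, the inequality is strict. So a non-admissible $Y$ with $\theta_K(Y)\le0$ yields an admissible $\overline Y$ with $\theta_K(\overline Y)<0$. This gives the assertion on stability. If $K\notin\mathrm{Gr}_R$, it applies to $Y=0$ and shows that $K$ is not semi-stable.

Part 3 follows by duality. $\square$

### 4.2 Isomorphism theorem

A *semi-invariant* of degree $e$ on $W$ is a section on $[W/G]$ of the line bundle
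$$\bigotimes_l(\det N_l)^{e\mu_l}\otimes\bigotimes_i(\det M_i)^{-e\lambda_i},$$
where $e\ge0$ makes the exponents integral. If $f$ has positive degree, the affine open set $W_f=\{f\ne0\}$ lies in $W^{ss}$. Indeed, if $w(\mathcal E')\subset\mathcal F'$, let $\gamma(t)$ act by $t$ on $\mathcal E',\mathcal F'$ and trivially on complements. Then $\gamma(t)w$ has a limit as $t\to0$, and $f(\gamma(t)w)=t^{e(\mu(\mathcal F')-\lambda(\mathcal E'))}f(w)$.

**Proposition 4.2.** *For every $\sigma$, the mutation induces an isomorphism $f\mapsto f'$ between the graded algebras of semi-invariants of $(W,\sigma)$ and $(W',\sigma')$.*

*Proof.* On $[W^0/G]\simeq[W'^0/G']$, the vector bundles $N'$ and $N_1$ are $K\cap U_{>p}$ and $U/(K+U_{>r})$. So there is an exact sequence
$$0\to N'\to U_{>p}/U_{>r}\to N_1\to0.$$
Hence $\det N_1\simeq(\det N')^{-1}\otimes\bigotimes_{p<j\le r}(\det M_j)^{h_j}$, and the line bundles defined by $\sigma$ and $\sigma'$ agree. The complements of $W^0$ and $W'^0$ have codimensions $n'+1\ge2$ and $n_1+1\ge2$, so sections extend to $W$ and $W'$. $\square$

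Suppose that $W^{ss}$ is open. We call an invariant morphism $\pi:W^{ss}\to M$ a *quasi-good quotient* if it is surjective, satisfies $\mathcal O_M=(\pi_*\mathcal O)^G$, and sends disjoint closed invariant sets to disjoint closed sets. It is a *good quotient* if it is also affine.

A good quotient is *defined by semi-invariants* if $M$ is covered by affine open sets whose inverse images have the form $W_f$, with $\deg f>0$. The projective quotients of [6] are of this kind. They are obtained by embedding $W$ in a representation of a reductive group and restricting King's quotient [8]; see [6, §1.3].

**Theorem 4.3.** *Suppose that $\kappa_L<\mu_1$ and $\kappa_R<\mu_1$.*

*1 - The mutation respects $\sigma$, and the stable points correspond.*

*2 - The set $W^{ss}$ is open if and only if $W'^{ss}$ is. In that case $[W^{ss}/G]\simeq[W'^{ss}/G']$, and a quasi-good quotient of either is a quasi-good quotient of the other.*

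*3 - There is a good quotient $W^{ss}/\!/G$ defined by semi-invariants if and only if there is such a quotient $W'^{ss}/\!/G'$. The two are then isomorphic.*

*Proof.* By Propositions 3.2 and 4.1, the (semi-)stable points of $W$ and those of $W'$ both correspond to the (semi-)stable points of $\mathrm{Gr}$, and these lie in $\mathrm{Gr}_L\cap\mathrm{Gr}_R$. With Proposition 3.1 this gives 1 and the isomorphism of stacks. The conditions defining a quasi-good quotient depend only on the stack, whence 2.

If $\deg f>0$, then $W_f\subset W^0$ and $W'_{f'}\subset W'^0$ by 1. So these two affine open sets correspond, and 3 follows from 2. $\square$

Combined with [4, Théorème 6.6], part 1 gives the conclusion of [4, Théorème 7.5] in the whole range (3). We have argued directly because affineness of the quotient map is not a property of the stack alone (see also [5, §4.4.3]).

## 5. Optimality of the bounds

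For objects $Y,Z$ put
$$\delta(Y,Z)=\beta(Y)\lambda(Z)-\hom(Y,Z),\qquad\delta_{ij}=\delta(X_i,X_j).$$
The function $\delta$ is additive in each variable. For $v\in U$, let $\rho_v(Z)$ be the rank of the map $\operatorname{Hom}(X,Z)\to U(Z)$, $f\mapsto f(v)$. It is additive in $Z$.

**Lemma 5.1.** *Suppose that all the $\lambda_i$ and $\beta_i$ are positive, and let $v\in U$ be non-zero. Assume that for every decomposition $X=Y\oplus Z$ with $Y,Z\ne0$:*

*(a) $\delta(Y,Z)\ge0$;*

*(b) if $v\in U(Y)$, then $\beta(Y)\ge1$ and $\hom(Y,Z)-\rho_v(Z)\le\max(\beta(Y)-1,1)\,\lambda(Z)$.*

*Then a general $K\in\mathrm{Gr}$ containing $v$ is semi-stable.*

*Proof.* Put $a=\dim(K\cap U(Y))$ and $b=\operatorname{codim}(K+U(Y))$. If $\theta_K(Y)<0$, then $a>\beta(Y)$ and $b>\lambda(Z)$. There are finitely many choices for $a$, $b$ and the isomorphism class of $Z$, and we fix them.

The summands $Y$ are the kernels of the split epimorphisms $X\to Z$, on which $\operatorname{Aut}(Z)$ acts freely. So they depend on at most $\hom(X,Z)-\hom(Z,Z)=\hom(Y,Z)$ parameters. Those with $v\in U(Y)$ depend on at most $\hom(Y,Z)-\rho_v(Z)$ parameters.

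The subspaces $K\ni v$ form a Grassmannian of $U/\mathbb Cv$. For a given $Y$ with $v\notin U(Y)$, those with invariants $a,b$ have codimension
$$ab>\beta(Y)\lambda(Z)\ge\hom(Y,Z).$$
For a given $Y$ with $v\in U(Y)$, they have codimension $(a-1)b$. Here $a>\beta(Y)\ge1$, so $a\ge2$, and
$$(a-1)b>\max(\beta(Y)-1,1)\,\lambda(Z)\ge\hom(Y,Z)-\rho_v(Z).$$
In both cases the codimension exceeds the number of parameters. $\square$

**Theorem 5.2.** *Suppose that one of the following holds.*

*1 - We have $\delta_{ij}\ge0$ for all $i,j$.*

*2 - For some $e$ with $p<e\le r$, we have $\delta_{ie}>0$ and $\delta_{ei}>0$ for all $i$, and $m_e\ge C\sum_{i\ne e}m_i$. Here $C$ is a constant, given in the proof, that does not depend on the multiplicities.*

*Then the mutation respects $\sigma$ if and only if $\kappa_L<\mu_1$ and $\kappa_R<\mu_1$. More precisely, $W^{ss}\not\subset W^0$ if $\kappa_L\ge\mu_1$, and $W'^{ss}\not\subset W'^0$ if $\kappa_R\ge\mu_1$.*

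*Proof.* Sufficiency is Theorem 4.3. Both hypotheses are self-dual, and both imply that all the $\lambda_i$ and $\beta_i$ are positive. So we may suppose $\kappa_R\ge1$.

It is enough to find a non-zero $v\in U_{>r}$ satisfying (a) and (b). A general $K\ni v$ is then semi-stable and lies outside $\mathrm{Gr}_R$. It lies in $\mathrm{Gr}_L$, since $k-1\ge\dim U_{\le p}$. By Propositions 3.1 and 3.2, it gives a point of $W'^{ss}\setminus W'^0$.

*Case 1.* Condition (a) is clear. We choose the components $v_i\in U(X_i)\otimes M_i$ of $v$, for $i>r$, in increasing order. Let $I_i\subset U(X_i)$ be the space of images of $\sum_{j<i}v_j$ under the morphisms $X_{\le i-1}\to X_i$. Choose $v_i$ so that the induced map $M_i^*\to U(X_i)/I_i$ has maximal rank. Then $v\neq0$, because $X_{>r}\ne0$.

If this map is injective, no split epimorphism $X\to X_i$ kills $v$. If it is surjective, $\rho_v(X_i)=h_i$. So, when $X=Y\oplus Z$ and $v\in U(Y)$,
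$$\rho_v(Z_{>r})=\dim U(Z_{>r})\ge\lambda(Z_{>r}).$$

We claim that $\beta(Y_{>r})\ge1$. If $Z_{>r}=0$, then $\beta(Y_{>r})=\beta(X_{>r})\ge\kappa_R\ge1$. Otherwise the claim follows, since $v\in U(Y_{>r})$, from
$$\lambda(Z_{>r})\le\rho_v(Z_{>r})\le\hom(Y_{>r},Z_{>r})\le\beta(Y_{>r})\lambda(Z_{>r}).$$
Condition (b) now follows from
$$\hom(Y,Z)-\rho_v(Z)\le\beta(Y_{\le r})\lambda(Z_{\le r})+\beta(Y)\lambda(Z_{>r})-\lambda(Z_{>r})\le(\beta(Y)-1)\lambda(Z).$$

*Case 2.* Let $c>0$ be a lower bound for $\lambda_e$, $\beta_e$ and all the $\delta_{ie},\delta_{ei}$. Put $T_0=\bigoplus_jX_j^{h_j}$. Let $c'>0$ be an upper bound for all the $-\delta_{ij}$, $\hom(T_0,X_i)$ and $\hom(X_i,T_0)$. Put $C=4c'/c$ and $m'=\sum_{i\ne e}m_i$.

Let $Y_0$ and $Z$ be non-zero objects such that $Y_0\oplus Z$ is isomorphic to a summand of $X$ and contains $X_e$ with multiplicity $m_e$. One of them contains at least $m_e/2$ copies of $X_e$. Let $\nu\ge1$ be the number of indecomposable components of the other. Expand $\delta(Y_0,Z)$ as a sum of terms $\delta_{ij}$. At least $\nu m_e/2$ terms involve the index $e$, and at most $\nu m'$ do not. Hence
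$$\delta(Y_0,Z)\ge\nu\,(cm_e/2-c'm')\ge c'm'. \tag{5}$$
In particular (a) holds.

Choose a summand $T\subset X_{>r}$ with $\beta(T)=\kappa_R$ and a minimal $v\in U(T)$. Let $X=Y\oplus Z$ with $v\in U(Y)$. The composite $T\to Y\to T$ of the two projections fixes $v$. By Fitting's lemma and the minimality of $v$, it is invertible. So $Y\simeq T\oplus Y_0$, and $\beta(Y)-1\ge\beta(Y_0)\ge0$.

As in (2), $T$ is isomorphic to a summand of $T_0$. Since $\operatorname{Hom}(T,X_e)=0$, we get $\hom(T,Z)\le c'm'$. If $Y_0\ne0$, then (5) gives
$$\hom(Y,Z)\le\hom(Y_0,Z)+c'm'\le\beta(Y_0)\lambda(Z).$$
If $Y_0=0$, then $\hom(Y,Z)\le c'm'\le cm_e\le\lambda(Z)$. So (b) holds in both cases. $\square$

## 6. Morphisms of type $(2,1)$

Let $r=2$ and $s=1$. For $p=0$, condition (3) always holds, so we take $p=1$. Then $\mathrm{Gr}_R=\mathrm{Gr}$ and every summand is $R$-admissible. Thus $W^{ss}$ corresponds to the set of semi-stable $K$, and $W'^{ss}\subset W'^0$.

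Call $u:X_1^a\to X_2^b$ *reduced* if $a,b\ge1$, if it vanishes on no non-zero summand, and if it factors through no proper summand. We shall use the condition

**(S)** $\quad\dim\operatorname{coker}U(u)<b\lambda_2-a\lambda_1$ for every reduced $u$ with $a\le m_1$ and $b\le m_2$.

Let $d=\dim A_{21}$. Let $\tau:H_{11}^*\otimes A_{21}\to H_{12}^*$ and $\tau^*:H_{12}\otimes A_{21}\to H_{11}$ be given by composition; both are assumed surjective in [4]. The constant $c(\tau,m)$ of [4, §3.5] is the supremum of
$$\operatorname{codim}(\tau\otimes I)(H_{11}^*\otimes J)\,/\operatorname{codim}J,$$
over the proper subspaces $J\subset A_{21}\otimes\mathbb C^m$ that lie in no $A_{21}\otimes F$ with $F\ne\mathbb C^m$. The constant $c(\tau^*,m)$ is defined in the same way. With $\mu_1=1$, the two cases of [4, Théorème 7.6] require respectively
$$\lambda_2>d\lambda_1,\quad\lambda_2\ge d\,c(\tau,m_2), \tag{6}$$
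$$\beta_1>d\beta_2,\quad\beta_1\ge d\,c(\tau^*,m_1). \tag{7}$$

**Lemma 6.1.** *If $\tau$ and $\tau^*$ are surjective, each of (6) and (7) implies (S).*

*Proof.* A reduced $u$ defines a subspace of dimension $a$ of $A_{21}\otimes\mathbb C^b$. Let $J$ be its direct sum with $A_{21}\otimes\mathbb C^{m_2-b}$. Under (6) we obtain
$$\dim\operatorname{coker}U(u)\le c(\tau,m_2)(db-a)\le b\lambda_2-a\lambda_2/d<b\lambda_2-a\lambda_1.$$
The inequality in (S) is equivalent to $\dim\ker U(u)<a\beta_1-b\beta_2$. So the case of (7) is dual. $\square$

**Theorem 6.2.** *Suppose that (S) holds and that $W^{ss}$ is dense in $W$. Then the mutation respects $\sigma$ if and only if $W^{ss}\subset W^0$.*

*Proof.* Suppose that every semi-stable $K$ lies in $\mathrm{Gr}_L$. By Proposition 3.2 it suffices to prove that *every unstable $K\in\mathrm{Gr}$ has an $L$-admissible summand on which $\theta_K$ is negative.*

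Let $-\epsilon<0$ be the minimum of $\theta_K$. Among the summands attaining it, choose $Y$ with the largest number $|Y|$ of indecomposable components. We use induction on $(\epsilon,|Y|)$, ordered lexicographically. This pair takes finitely many values.

*Step 1: a modification of $K$.* Write $X=Y\oplus Z$. Let $K_Y=K\cap U(Y)$, and let $K_Z$ be the projection of $K$ to $U(Z)$. The smooth subvariety
$$\Sigma=\{K'\in\mathrm{Gr}:\dim(K'\cap U(Y))=\dim K_Y\}$$
consists of unstable points. Its normal space at $K$ is $\operatorname{Hom}(K_Y,U(Z)/K_Z)$. If $\operatorname{Hom}(Y,Z)$ mapped onto this space, $\operatorname{Aut}(X)\times\Sigma\to\mathrm{Gr}$ would be a submersion at $(1,K)$. This would contradict the density of $W^{ss}$.

So there is a linear map $\eta:K_Y\to U(Z)$ that is not induced, modulo $K_Z$, by a morphism $Y\to Z$. Put
$$\widetilde K=\{v+\eta(v):v\in K_Y\}+K_Z\in\mathrm{Gr}.$$
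There is an exact sequence
$$0\to U(Z)/K_Z\to U/\widetilde K\to U(Y)/K_Y\to0. \tag{8}$$

*Step 2: an inequality.* Let $D$ be a summand of $X$, and $f:D\to Y$ the projection. By Gaussian elimination, there are a decomposition $D=D_0\oplus D_1\oplus X_1^a$ and a summand $Y'=D_1'\oplus X_2^b$ of $Y$ with the following properties:

- $f$ vanishes on $D_0$, so that $D_0$ is a summand of $Z$;
- $f$ maps $D_1$ isomorphically to $D_1'$;
- $f$ restricts to a morphism $u:X_1^a\to X_2^b$, which is reduced unless $a=b=0$.

Consider the image of $U(D)$ in the middle term of (8). It contains the image of $U(D_0)$ in $U(Z)/K_Z=U/(K+U(Y))$. Its projection to the right-hand term has codimension at most $\dim\operatorname{coker}U(u)$ in the image of $U(Y')$. By (S), it follows that
$$\theta_{\widetilde K}(D)\ge\theta_K(Y')+\big(\theta_K(Y\oplus D_0)-\theta_K(Y)\big), \tag{9}$$
with strict inequality if $a\ne0$. By the choice of $Y$, the term in parentheses is positive unless $D_0=0$.

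Thus $\theta_{\widetilde K}(D)\ge-\epsilon$, and equality forces $f:D\to Y'$ to be an isomorphism. Suppose that equality holds and that $Y'=Y$. Then $D$ is the graph of a morphism $g:Y\to Z$, and $\dim(\widetilde K\cap U(D))=\dim K_Y$. This means that $g$ induces $\eta$ modulo $K_Z$, which was excluded. So equality implies $|D|<|Y|$. Hence either $\widetilde K$ is semi-stable, or the induction hypothesis applies to it.

*Step 3: conclusion.* If $\widetilde K$ is semi-stable, then $\widetilde K+U_{>1}=U$. Projecting to $U(Y)$ shows that $Y$ is $L$-admissible for $K$.

Otherwise $\widetilde K$ has an $L$-admissible summand $D$ with $\theta_{\widetilde K}(D)<0$, and (9) gives $\theta_K(Y')<0$. The map $f$ sends $\widetilde K\cap U(D)$ into $K\cap U(Y')$, and $U(D_{>1})$ into $U(Y'_{>1})$. Since $U(Y')=f(U(D))+U(Y'_{>1})$, the summand $Y'$ is $L$-admissible for $K$. $\square$

We do not know whether (S) can be removed in type $(2,1)$.

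## 7. Applications

### 7.1 Examples on $\mathbb P_n$

Let $n\ge2$ and $p=1$. Consider the morphisms
$$\mathcal O(-2)^{m_1}\oplus\mathcal O(-1)^{m_2}\to\mathcal O^{n_1},$$
whose mutations are $\mathcal O(-2)^{m_1}\oplus\mathcal O^{n'}\to T_{\mathbb P_n}(-1)^{m_2}$. Condition (1) is $m_1\lambda_1\le\mu_1$, while Theorem 4.3 requires only
$$\lambda_1\min\Big(m_1,\binom{n+2}{2}\Big)<\mu_1.$$
Suppose that $1\le\lambda_2/\mu_1\le n$ and $\lambda_1/\mu_1<n(n+1)/2$. Then $\delta_{12},\delta_{21},\delta_{22}$ are positive. By Theorem 5.2, the above bound is then necessary as well, whenever $m_2/m_1$ is large.

More generally, in type $(2,1)$ with $p=1$, the first inequality of the existence theorem of [6, §1.5], written for $W'$, is $\mu_1>\lambda_1\dim H_{11}$. By (2), it implies (3). Hence:

**Corollary 7.1.** *If $(W',\sigma')$ satisfies the hypotheses of that theorem, there is a projective good quotient $W^{ss}/\!/G$, isomorphic to $W'^{ss}/\!/G'$. No further condition is needed.*

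For instance, the morphisms $\mathcal O(-2)^{m_1}\oplus(\Omega^1)^{m_2}\to\mathcal O(-1)^{n_1}$ have mutations $\mathcal O(-2)^{m_1}\oplus\mathcal O(-1)^{n'}\to\mathcal O^{m_2}$. If $n'>n+1$, the explicit bounds of [6, §1.5] show that the two spaces have the same projective moduli space whenever
$$\mu_1>(n+1)\lambda_1,\qquad0<(n+1)\mu_1-\lambda_2<\frac{2(n+2)}{(n+1)^2}\,\mu_1.$$

### 7.2 An example on $\mathbb P_1$

We show that Theorem 6.2 applies beyond (3), so that Theorem 5.2 needs some hypothesis. Consider
$$\mathcal O(-2)^2\oplus\mathcal O(-1)^8\to\mathcal O^{12},\qquad(\lambda_1,\lambda_2;\mu_1)=(6,15;11),\qquad p=1.$$
Here $\kappa_L=12>\mu_1$.

If $u$ is reduced, the morphisms $\mathcal O(-1)^b\to\mathcal O$ that kill $u$ form a subspace of $\mathbb C^2\otimes\mathbb C^b$ with no tensor of rank one. So $\dim\operatorname{coker}U(u)\le b-1$. As $11(b-1)<15b-12$, condition (S) holds.

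Give a Kronecker module $\mathcal O(-1)^a\to\mathcal O^b$ the weight $11b-15a$. The only indecomposable ones of non-negative weight are the resolutions $P_j$ of $\mathcal O(j)$ for $j=0,1,2$, of weights $11,7,3$. If $w$ is semi-stable, its restriction to $\mathcal O(-1)^8$ is a sum of these, hence is $P_2^4$. So $W^{ss}\subset W^0$.

A general $w$ has this restriction and induces a general map $\mathcal O(-2)^2\to\mathcal O(2)\otimes\mathbb C^4$. This is a pencil of $4\times5$ matrices, all of rank $4$. Suppose that a destabilizing pair contains $i$ copies of $\mathcal O(-2)$. The rest of the pair is a submodule of $P_2^4$ of weight $<6i$. It is a sum of modules $P_j$ with $j\le2$, so $i\geq1$.

A map $\mathcal O(j)\to\mathcal O(2)\otimes\mathbb C^4$ involves at most $3-j$ dimensions of $\mathbb C^4$, and $P_j$ has weight at least $3(3-j)$. So $\mathcal O(-2)^i$ is mapped into $\mathcal O(2)\otimes J$ with $\dim J<2i\le4$, which is impossible. Thus $W^{ss}$ is dense, and the mutation respects $\sigma$.

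### 7.3 An example of type $(6,1)$

We show that the conclusion of Theorem 6.2 does not hold for arbitrary types and polarizations. The example is abstract. It satisfies (H1)–(H3), but not all the surjectivity assumptions of [4, §3.1].

Take $p=2$, all $m_i=1$, $N_1=\mathbb C^3$, and $\sigma=(3,11,2,2,6,6;10)$. Let $U(X_2)=\mathbb C^2$, and $U(X_i)=\mathbb C$ for $i\ne2$. For $i<j$, let $\operatorname{Hom}(X_i,X_j)$ be $\operatorname{Hom}(U(X_i),U(X_j))$ if $(i,j)$ is $(1,2)$, $(3,5)$ or $(4,6)$, and zero otherwise.

A point $w$ consists of a map $\mathbb C^2\to N_1$, with image $\Lambda$, and of vectors $v_1,v_3,v_4,v_5,v_6\in N_1$. The unipotent radical of $G$ translates $v_1$ by $\Lambda$, $v_3$ by $\mathbb Cv_5$, and $v_4$ by $\mathbb Cv_6$. Define the weight of a subspace of $N_1$ as the sum of the $\lambda_i$ such that it contains the image of $U(X_i)$. Then $w$ is semi-stable if and only if, after any such translations, every subspace of dimension $j$ has weight at most $10j$.

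*We have $W^{ss}\subset W^0$.* Suppose that $w$ is semi-stable and that $v_3,\dots,v_6$ lie in a plane $\Pi$. Semi-stability forces $v_5,v_6$ to span $\Pi$, and $\Lambda$ to be a plane other than $\Pi$. By symmetry, say $v_6\notin\Lambda$. Then $v_1$ and $v_3$ can both be moved into $\mathbb Cv_6$. This line has weight at least $11$, a contradiction.

*The set $W^{ss}$ is dense, but the mutation does not respect $\sigma$.* Let $w$ be general, either in $W$ or among the points with $\dim\Lambda=1$. After any translations:

- the zero subspace has weight $0$, and a line other than $\Lambda$ has weight at most $9$;
- a plane not containing $\Lambda$ has weight at most $19$;
- a plane containing $\Lambda$ contains at most one of $v_1,v_5,v_6$, and neither of the pairs $\{v_3,v_5\}$, $\{v_4,v_6\}$, so it has weight at most $19$.

So a general point of $W$ is semi-stable. When $\dim\Lambda=1$, the point $w\in W^0$ is unstable, and $X_2$ is the only summand on which $\theta_K$ is negative. This summand is not $L$-admissible. By Proposition 3.2, $z(w)$ is semi-stable.
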